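# A triangle identity and the universal NOT gate: short proofs in quantized Delsarte theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Misawa extended Delsarte's bounds to quantum association schemes and determined them in a quantum Johnson scheme on $M_2(\mathbb C)^{\oplus10}$. For designs of strength two, the relaxed bound is $10$, the conic bound is $40/3$, the true minimum is $20$, and central designs have effective size $40$. We give a short, self-contained proof. The lower bound $40/3$ follows from a three-term identity contained in the averaging condition for designs. The same identity determines an optimal solution, which is feasible because the universal NOT gate is a measure-and-prepare map.

## 1. Introduction

Quantum association schemes are due to Gromada [4]. Misawa [6] extended Delsarte's theory [3] to them. His main results are the conic bounds, an averaging characterization of quantum block designs, and the exact values
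$$10<40/3<20<40$$
in a quantum Johnson scheme. These are Theorems 1, 2 and 3 below. I know of no proofs other than those in [6]. All three are proved here in full, and no result of [6] is assumed.

Theorems 1 and 2 are essentially formal, and their proofs here are condensed forms of the original arguments. The difficulty lies in Theorem 3. Its proof in [6, §8] uses:

- the Littlewood–Richardson decomposition of the $40$-dimensional module, and a table of character values on $\mathrm{AGL}(1,5)$;
- explicit formulas for two isotypic projections, one from an exterior cube and one from a stabilizer computation and a table of midpoints;
- the diagonalization of three parametrized $4\times4$ operators in Pauli coordinates;
- a comparison of their eigenvectors with the copositive cones, followed by a linear program in three variables.

**What is new** is a proof of Theorem 3 that needs none of these steps. It rests on the triangle identity (4). Summing that identity gives the lower bound $40/3$. Applying it twice gives a one-parameter family of functionals containing an optimal solution of each program. We never determine the whole feasible region, as [6, Lemma 8.5] does.

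From [6] I keep the projections $P^\pm$, the trace argument for the values $20$ and $40$, the blockwise use of Choi's correspondence [2], and the idea of testing copositivity on two blocks at a time. Measure-and-prepare maps [5] and the universal NOT gate [1] come from quantum information theory; what we need about them is proved below.

Besides complete reducibility and Schur's lemma, we quote one case of Young's branching rule [7, §2.8]: *the irreducible $S_v$-module $S^\lambda$ has a nonzero $S_{v-t}$-fixed vector if and only if $\lambda_1\ge v-t$.* It serves only to translate the partition labels in Theorem 2.

## 2. The conic bounds

Let $A=\bigoplus_j M_{n_j}(\mathbb C)$, with trace $h(x)=\sum_jn_j\operatorname{Tr}x_j$ and inner product $\langle x,y\rangle=h(x^*y)$. Put $N=h(1)$. The space $\operatorname{End}(A)$ has two $C^*$-algebra structures:

- composition, with involution $\dagger$ and unit $I$;
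- the Schur product $S\bullet T=m(S\otimes T)m^\dagger$, where $m$ is the multiplication of $A$, with involution $S^*(x)=S(x^*)^*$ and unit $J=|1\rangle\langle1|$.

Put $E_0=J/N$. A *quantum association scheme* is a subspace $W\ni I,J$, closed under both products and both involutions, in which $I$ is a minimal Schur projection.

Let $V_\alpha$ be the simple ideals of $(W,\bullet)$, with units $z_\alpha$. Let $U_i$ be those of $(W,\circ)$, with units $e_i$. Index them so that $I\in V_0$ and $E_0\in U_0$. Call $w$ *copositive* if $w^*=w$ and $\langle\chi,w\chi\rangle\ge0$ for all $\chi\ge0$ in $A$. Let $R_\alpha^+$ be the cone of copositive elements of $V_\alpha$.

For families of linear functionals $\mathsf A_\alpha$ on $V_\alpha$ and $\mathsf B_i$ on $U_i$, the MacWilliams transforms are
$$(Q'\mathsf A)_i(u)=N\sum_\alpha\mathsf A_\alpha(z_\alpha\bullet u),\qquad (P'\mathsf B)_\alpha(w)=\sum_i\mathsf B_i(e_iw).$$
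The pair $(\mathsf A,\mathsf B)$ is *feasible* if $\mathsf B=Q'\mathsf A$, $\mathsf A_0(I)=1$, each $\mathsf B_i$ is a positive functional, and each $\mathsf A_\alpha$ is Hermitian for $*$ and nonnegative on $R_\alpha^+$. For index sets $\Delta\ni0$ and $T\not\ni0$, define, over feasible pairs,
$$\operatorname{Dels}_{\rm code}(W,\Delta)=\sup\Big\{\sum_\alpha\mathsf A_\alpha(z_\alpha):\mathsf A_\alpha=0\text{ for }\alpha\notin\Delta\Big\},$$
$$\operatorname{Dels}_{\rm des}(W,T)=\inf\{\mathsf B_0(E_0):\mathsf B_i=0\text{ for }i\in T\}.$$

For a nonzero $\chi\ge0$, put
$$\varphi_\chi(w)=\frac{\langle\chi,w\chi\rangle}{\langle\chi,\chi\rangle},\qquad \operatorname{esize}(\chi)=\frac{h(\chi)^2}{h(\chi^2)}=\varphi_\chi(J).$$
Its inner and dual distributions are $A^\chi_\alpha=\varphi_\chi|_{V_\alpha}$ and $B^\chi_i=N\varphi_\chi|_{U_i}$. It is a *$\Delta$-code* if $A^\chi_\alpha=0$ for $\alpha\notin\Delta$, and a *$T$-design* if $B_i^\chi=0$ for $i\in T$. Since $U_i=We_i$ and $\langle\chi,e_i\chi\rangle=\|e_i\chi\|^2$, the design condition says that $e_i\chi=0$ for $i\in T$.

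**Theorem 1** ([6, Theorems 3.6 and 3.11]). *The maps $Q'$ and $P'/N$ are mutually inverse, and $B^\chi=Q'A^\chi$. Every $\Delta$-code has effective size at most $\operatorname{Dels}_{\rm code}(W,\Delta)$. Every $T$-design has effective size at least $\operatorname{Dels}_{\rm des}(W,T)$.*

*Proof.* A family $\mathsf A$ lists the restrictions of a single functional $\varphi$ on $W$ to the $V_\alpha$. Then $Q'\mathsf A$ lists the restrictions of $N\varphi$ to the $U_i$, and $P'/N$ reverses this passage. That proves the first sentence. Both objectives equal $\varphi(J)$, and feasibility says exactly:

- **(F1)** $\varphi$ is a state of $(W,\circ,\dagger)$;
- **(F2)** $\varphi(w^*)=\overline{\varphi(w)}$ for all $w\in W$;
- **(F3)** $\varphi\ge0$ on every $R_\alpha^+$.

The vector state $\varphi_\chi$ satisfies (F1). It satisfies (F2) because $h$ is a trace and $\chi=\chi^*$, and (F3) by definition. Its objective value is $\operatorname{esize}(\chi)$. ∎

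For commutative $A$, each $R_\alpha^+$ is the ray through an adjacency matrix. We then have the classical semidefinite program, which is Delsarte's linear program for a symmetric scheme.

## 3. Schurian schemes and block designs

Let a finite group $G$ act transitively on a set $\Omega$, and let $\tau$ be a $d$-dimensional unitary representation of a point stabilizer. The induced representation is $\bigoplus_{B\in\Omega}F_B$, with $\dim F_B=d$ and $gF_B=F_{gB}$. The group acts by conjugation on
$$A=\bigoplus_{B\in\Omega}\operatorname{End}(F_B),$$
and we put $W=\operatorname{End}_G(A)$. We write $gx$ for this action, so $(gx)_{gB}=g(x_B)$. If $\tau$ is irreducible, Schur's lemma gives $A^G=\mathbb C1$, so $E_0$ is the average over $G$.

In the *quantum Johnson scheme*, $G=S_v$ and $\Omega$ consists of the $k$-subsets of a $v$-set, where $1\le k<v$. Fix $0\le t\le k$. For a $t$-subset $C$, let $K_C$ be its pointwise stabilizer and $M_C$ the average over $K_C$. The $e_i$ are the nonzero isotypic projections $e_\lambda$ of $A$. Let $T_t$ be the set of their labels with $1\le v-\lambda_1\le t$. Put
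$$D^0=\{x:M_Cx=0\text{ for all }C\},\qquad D=\mathbb C1\oplus D^0=\{x:M_Cx=E_0x\text{ for all }C\}.$$

**Theorem 2** ([6, Theorems 6.2 and 7.3]).

*(a) $W$ is a quantum association scheme.*

*(b) In a quantum Johnson scheme with $\tau$ irreducible, the $T_t$-designs are the nonzero positive elements of $D$. For trivial $\tau$, they are the weighted $t$-$(v,k)$ designs.*

*Proof.* (a) Write $w_{BB'}:\operatorname{End}(F_{B'})\to\operatorname{End}(F_B)$ for the blocks of an operator $w$ on $A$. Choi's correspondence sends a block $S$ to the operator $[S]$ on the Hilbert–Schmidt space $\operatorname{Hom}(F_{B'},F_B)$ defined linearly by
$$[\,x\mapsto d\,\mu x\nu^*\,]=|\mu\rangle\langle\nu|.$$
The Schur product acts blockwise, and $m^\dagger(E_{pq})=d^{-1}\sum_rE_{pr}\otimes E_{rq}$ on matrix units. Checking on the displayed maps gives
$$[S\bullet T]=[S][T],\qquad [S^*]=[S]^*,\qquad \operatorname{Tr}(S^\dagger T)=d^2\operatorname{Tr}([S]^*[T]).\tag{1}$$
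A block of $J$ corresponds to the identity. Conjugation by a unitary corresponds to a projection of rank one.

The correspondence is bijective and $G$-equivariant. Hence $W$ is closed under $\bullet$ and $*$, and
$$(W,\bullet,*)\cong\bigoplus_{(B,B')}\operatorname{End}_{G_B\cap G_{B'}}\big(\operatorname{Hom}(F_{B'},F_B)\big),\tag{2}$$
with one summand for each orbit of ordered pairs. Here $I$ is a projection of rank one in the diagonal summand, so it is minimal. As the commutant of a unitary representation, $W$ is also closed under $\circ$ and $\dagger$.

(b) Conjugation permutes the groups $K_C$, so $D^0$ is a submodule. An irreducible submodule lies in $D^0$ exactly when it has no nonzero $K_C$-fixed vector, that is, when $\lambda_1<v-t$. Therefore $D=\bigcap_{\lambda\in T_t}\ker e_\lambda$, which is the first claim.

For trivial $\tau$, the $K_C$-invariant functions are the functions of $B\cap C$. They are spanned by the indicators $\mathbf 1[S\subseteq B]$ with $S\subseteq C$. Each such indicator is a multiple of the sum of $\mathbf 1[C'\subseteq B]$ over the $t$-sets $C'\supseteq S$. So $\chi\in D$ exactly when $\sum_{B\supseteq C}(\chi-E_0\chi)_B=0$ for all $C$. This is the weighted design condition. ∎

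In the setting of (b), this proof gives three facts for later use.

First, the ideals $U_\lambda$ with $\lambda\in T_t$ add up to the annihilator of $D$ in $W$. So the design constraint reads:

- **(F4)** $\varphi(w)=0$ whenever $w\in W$ vanishes on $D$.

Second, by (2), each $V_\alpha$ is supported on one orbit of pairs, and $z_\alpha$ corresponds to an isotypic projection of the pair stabilizer. The invariants in $\operatorname{End}(F_B)$ are the scalars, so $z_0=I$ and $V_0=\mathbb CI$.

Third, the blocks of a Schur projection are sums of maps $x\mapsto\mu x\mu^*$, so every Schur projection is copositive. If $w\in W$ is a Schur projection, then so is each $z_\alpha\bullet w$. Hence (F3) implies $\varphi(w)\ge0$.

## 4. The four values

Take $G=S_5=\operatorname{Sym}(\mathbb F_5)$ and $k=t=2$. Write $ab$ for $\{a,b\}$. Let $F_{ab}$ be the plane of vectors in $\mathbb C^{\mathbb F_5\setminus\{a,b\}}$ with coordinate sum zero, with $G$ permuting coordinates. The transposition $(ab)$ acts trivially on $F_{ab}$. The three transpositions disjoint from it act as the reflections of an equilateral triangle. Thus $\tau$ is irreducible, $A\cong M_2(\mathbb C)^{\oplus10}$ and $N=40$.

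Let $P^+_{ab}$ project onto the vector with entry $-2$ at the midpoint $(a+b)/2$ and entry $1$ at the other two points. Put $P^-=1-P^+$. These complementary projections have rank one in all ten components, so they are not central.

**Theorem 3** ([6, Theorems 8.3 and 8.6]).

1. *The minimum effective size of a $T_2$-design is $20$. It is attained by $P^\pm$, and $M_CP^\pm=\frac12 1$ for all $C$.*
2. *The central $T_2$-designs are the positive multiples of $1$. They have effective size $40$.*
3. *$\operatorname{Dels}_{\rm des}(W,T_2)=40/3$.*
4. *If (F3) is relaxed to $\varphi(z_\alpha)\ge0$ for all $\alpha$, the value of the program is $10$.*

### Step 1. Two identities

Let $x\in D$ and $E_0x=c1$. We read off the $ab$-component of $M_Cx=c1$ for two choices of $C$.

For $C=ab$, the group $K_C$ fixes $ab$. Taking traces gives
$$\operatorname{Tr}x_{ab}=2c.\tag{3}$$
For $C$ the complement of $\{a,b,r\}$, we have $K_C=\{1,(ab)\}\cdot\{1,(ar),(br)\}$. Since $(ab)$ acts trivially on the $ab$-component, we get the **triangle identity**
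$$x_{ab}+(ar)\,x_{br}+(br)\,x_{ar}=3c\,1.\tag{4}$$

### Step 2. The values 20 and 40

Affine maps preserve midpoints, so $K=\mathrm{AGL}(1,5)$ fixes $P^\pm$. Since $K$ is sharply $2$-transitive, each element of $S_5$ is uniquely a product of an element of $K_C$ and an element of $K$. So averaging $P^\pm$ over $K_C$ is the same as averaging over $S_5$:
$$M_CP^\pm=E_0P^\pm=\tfrac12 1.$$
Thus $P^\pm$ are designs, of effective size $h(P^\pm)=20$.

For any design $\chi$, positivity and (3) give $\operatorname{Tr}\chi_B^2\le4c^2$. Hence $\operatorname{esize}(\chi)\ge(40c)^2/(80c^2)=20$. If $\chi$ is central, (3) forces $\chi=c1$. Conversely, every $c1$ with $c>0$ is a design of effective size $40$. This proves parts 1 and 2.

### Step 3. The lower bounds 40/3 and 10

Define $L\in W$ by
$$(Lx)_{ab}=\sum_{r\ne a,b}\big((ar)\,x_{br}+(br)\,x_{ar}\big).$$
This is the adjacency operator of the Johnson graph, twisted by transpositions. Each nonzero block is a unitary conjugation, so $L$ is a Schur projection. Summing (4) over $r$ gives $L=9E_0-3I$ on $D$. By (F3) and (F4),
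$$0\le\varphi(L)=9\varphi(E_0)-3,\qquad\text{so}\qquad\varphi(J)\ge40/3.$$

Let $J_0$ be the block-diagonal part of $J$, so $(J_0x)_B=2\operatorname{Tr}(x_B)1$. Then $J_0-I$ is a sum of some of the $z_\alpha$, and (3) gives $J_0=4E_0$ on $D$. In the relaxed program, therefore,
$$0\le\varphi(J_0-I)=4\varphi(E_0)-1,\qquad\text{so}\qquad\varphi(J)\ge10.$$

### Step 4. A family of functionals

For $x\in\operatorname{End}(F_B)$, write $\delta x=\frac12\operatorname{Tr}(x)1$ and $x^\circ=x-\delta x$.

**Lemma.** *There is a positive semidefinite operator $\Pi\in W$, with range in $D^0$, whose diagonal blocks are $x\mapsto x^\circ$.*

*Proof.* In a real orthonormal basis, a traceless matrix on $F_B$ has a symmetric part and a skew part. Both spaces are irreducible under the stabilizer of $B$. The first is the standard representation of $S_3$, spanned by the three reflections. The second is the sign representation.

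The space $D^0$ contains a nonzero element of each type. For the symmetric type, take $2P^+-1$. For the skew type, take a nonzero skew $\sigma\in\operatorname{End}(F_{ab})$ and form $\sum_{g(a)=a}\operatorname{sgn}(g)\,g\sigma$. Its $ab$-component is $6\sigma\neq0$. Every $K_C$ contains a transposition fixing $a$, which negates this element, so $M_C$ annihilates it.

For either element $\xi$, the operator $\sum_{g\in G}|g\xi\rangle\langle g\xi|$ lies in $W$, is positive semidefinite, and has range in $D^0$. By Schur's lemma and transitivity, its diagonal blocks are a common positive multiple of the projection onto the corresponding type. Rescale the two operators and add them. ∎

The triangle identity now determines all of $\Pi$. Let $x\in\operatorname{End}(F_{ab})\subset A$ and $y=\Pi x\in D^0$, so $y_{ab}=x^\circ$. The transposition $(ab)$ fixes $x$, and hence fixes $y$. Therefore
$$(ar)\,y_{br}=(ar)(ab)\,y_{ar}=(ab)(br)\,y_{ar}=(br)\,y_{ar}.$$
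Now (4), with $c=0$, gives $y_{ar}=-\frac12(br)\,x^\circ$. For $rs$ disjoint from $ab$, apply (4) to the pair $rs$ and the point $a$:
$$y_{rs}=-(ar)\,y_{as}-(as)\,y_{ar}=\tfrac12(ar)(bs)\big(x^\circ+(rs)\,x^\circ\big).$$
Here we used $(as)(br)=(ar)(bs)(rs)(ab)$.

For $0\le\theta\le1$, put
$$\rho=\tfrac14J+\theta\,\Pi,\qquad \varphi_\theta(w)=\frac{\operatorname{Tr}(\rho w)}{\operatorname{Tr}\rho}.$$
For $x\in\operatorname{End}(F_{ab})$ we have shown that
$$
\begin{aligned}
(\rho x)_{ab}&=(1-\theta)\,\delta x+\theta x,\\
(\rho x)_{ar}&=(br)\big(\delta x-\tfrac\theta2x^\circ\big),\\
(\rho x)_{rs}&=(ar)(bs)\big((1-\theta)\,\delta x+\tfrac\theta2(x+(rs)\,x)\big).
\end{aligned}\tag{5}
$$

Since $\rho$ is positive semidefinite with range in $D$, the functional $\varphi_\theta$ satisfies (F1) and (F4). By (5), $\rho^*=\rho$. So $\operatorname{Tr}(\rho w^*)=\operatorname{Tr}((\rho w)^*)=\overline{\operatorname{Tr}(\rho w)}$, which is (F2). Finally, $\operatorname{Tr}\rho=10+30\theta$ and $J\Pi=0$, so
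$$\varphi_\theta(J)=\frac{40}{1+3\theta}.$$
This equals $40/3$ at $\theta=2/3$ and $10$ at $\theta=1$. It remains to verify (F3) at $\theta=2/3$ and its relaxation at $\theta=1$.

### Step 5. Positivity

Call a block *separable* if it has the measure-and-prepare form $\sum_j|q_j\rangle\langle p_j|$, with $p_j,q_j$ positive matrices. Separability is preserved by nonnegative combinations and by composition with group elements.

Suppose that the blocks of $\rho$ on an off-diagonal orbit are separable, and that $w$ is copositive and supported on that orbit. Then $\operatorname{Tr}(\rho w)\ge0$. Indeed, $\rho=\rho^\dagger$ and $w$ has zero diagonal blocks, so each unordered pair $\{B,B'\}$ contributes
$$\sum_j\big(\langle p_j,wq_j\rangle+\langle q_j,wp_j\rangle\big)=\sum_j\langle p_j+q_j,\,w(p_j+q_j)\rangle\ge0.$$

We now take the three orbits in turn.

*Equal pairs, any $\theta$.* For $w\in R_\alpha^+$ on this orbit, (5) gives
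$$\operatorname{Tr}(\rho w)=\tfrac14(1-\theta)\langle1,w1\rangle+\theta\operatorname{Tr}w.$$
The first term is nonnegative. If $\alpha=0$, then $w$ is a nonnegative multiple of $I$. Otherwise $I\bullet w=0$, and $\operatorname{Tr}w=0$ by (1). So the second term is nonnegative too.

*Disjoint pairs, any $\theta$.* The map $\delta$ is separable. If $p_\pm$ are the rank-one eigenprojections of the reflection $(rs)$ on $F_{ab}$, then
$$\tfrac12\big(x+(rs)\,x\big)=\operatorname{Tr}(p_+x)\,p_++\operatorname{Tr}(p_-x)\,p_-.$$
So the last block in (5) is separable.

*Adjacent pairs, $\theta=2/3$.* The middle block in (5) is the universal NOT gate $x\mapsto\delta x-\frac13x^\circ$, followed by $(br)$. Let $p$ run over the six projections $\frac12(1\pm\sigma_j)$, where the $\sigma_j$ are the Pauli matrices. Then
$$\delta x-\tfrac13x^\circ=\tfrac13\sum_p\operatorname{Tr}(px)\,(1-p),$$
because both sides send $1$ to $1$ and $\sigma_j$ to $-\sigma_j/3$. So this block is separable. Hence $\varphi_{2/3}$ satisfies (F3), which proves part 3.

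*Adjacent pairs, $\theta=1$.* Since $z_\alpha\in R_\alpha^+$, only the $z_\alpha$ on this orbit remain to be tested. The stabilizer of $(ab,ar)$ is generated by one transposition, which acts as a reflection on both planes. Its two eigenspaces on $\operatorname{Hom}(F_{ab},F_{ar})$ therefore have dimension two. So each block of $z_\alpha$ on this orbit corresponds to a projection of rank two.

By (5), $\rho$ agrees with $\frac38J-\frac12L$ on this orbit. The blocks of $J$ and $L$ correspond to the identity and to a projection of rank one. By (1), each ordered pair contributes at least $4\left(\frac38\cdot2-\frac12\right)>0$ to $\operatorname{Tr}(\rho z_\alpha)$. Hence $\varphi_1$ is feasible for the relaxed program, which proves part 4. ∎

**Remark.** The first bound in Step 3 is not special to five points. Let $v=k+t+1$ with $t\le k$, and let $\tau$ be irreducible and trivial on $S_k$. Averaging over $\operatorname{Sym}(B\cup\{r\})$ gives the analogue of (4) with $k+1$ terms. Summing over the $t+1$ points $r\notin B$ gives $L=(t+1)\big((k+1)E_0-I\big)$ on $D$, where $L$ is again the twisted adjacency operator. Hence $\operatorname{Dels}_{\rm des}(W,T_t)\ge N/(k+1)$ for all these schemes.
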